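# Dispersal and selftrapping thresholds of the fractional discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic fractional discrete nonlinear Schrödinger equation on the infinite chain, with coupling $V$, nonlinearity $\chi>0$ and exponent $s<1/2$. We prove that every excitation of sufficiently small power disperses, whatever its shape. The least power that can resist dispersal is of order $sV/\chi$, with matching upper and lower bounds as $s\to0$. The upper bound comes from two-humped modes embedded in the linear band, whose power is far below that of any ground state. For a single-site excitation, the long-time trapped fraction is exactly zero on a whole interval of nonlinearities that includes $\chi=0$. The selftrapping threshold observed over a time $T\gg 1/(sV)$ is of order $sV$, up to a factor $\log(sVT)$.

*Introduction.* The discrete nonlinear Schrödinger (dnls) equation

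$$i\dot C_n+V(C_{n+1}+C_{n-1})+\chi|C_n|^2C_n=0\tag{1}$$

is a basic model for waveguide arrays and for condensates in optical lattices [1]. Simulations show a selftrapping transition: an excitation placed on one site leaves it when $\chi$ is small and partly stays when $\chi$ is large [2]. Shi and Wong [3] proved the second statement for $|\chi|>9V$. The first is harder. Weinstein [4] conjectured that when ground states require a minimum power, all solutions with less power disperse. Small solutions are known to disperse for nonlinearities of high degree, which can be treated as perturbations [5]. That route is closed for the cubic term in one dimension, where even the best linear decay rate, $t^{-1/2}$, leaves $\chi|C_n|^2$ nonintegrable in time.

Molina [6] replaced the discrete Laplacian in Eq. (1) by its fractional power of order $s$. He found numerically that the selftrapping threshold falls as $s$ decreases, and reported a nonzero trapped fraction at $\chi=0$. For long-range lattices, Choi [8] later characterized when ground states have a positive excitation threshold, and showed that the linear decay rate changes at the exponent corresponding to $s=1/2$. Perturbative scattering results appear in [8,9]. To our knowledge, dispersal of all small square-summable excitations has not been proved for a cubic dnls chain.

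Here we prove it for $s<1/2$, find the order in $s$ of the power at which it first fails, and deduce bounds on the selftrapping transition. We use the method of corrected densities and interaction Morawetz functionals that Ifrim and Tataru developed for defocusing equations on the line [10,11]. Their theorems assume a smooth convex dispersion relation and exact conservation of wave number. A lattice has neither, so we give a complete proof, which handles the cusp of the band and the umklapp processes uniformly as $s\to0$.

*The model.* The equation of Ref. [6] is

$$i\dot C_n+2VC_n-V(-\Delta)^sC_n+\chi|C_n|^2C_n=0,\qquad n\in\mathbb Z,\tag{2}$$

with $V>0$. The operator $(-\Delta)^s$ is the convolution with Fourier symbol $\omega(k)=|2\sin(k/2)|^{2s}$. Its kernel is summable and decays as $|n|^{-1-2s}$ [7]. Solutions in $\ell^2$ exist for all times and conserve the power and the energy,

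$$P=\sum_n|C_n|^2,\qquad H=V\langle C,(-\Delta)^sC\rangle-\frac\chi2\sum_n|C_n|^4 .$$

A solution *disperses* if $\sup_n|C_n(t)|\to0$ as $t\to\infty$. Let $P_c$ be the infimum of the powers of solutions that do not disperse. Our main result is the following.

**Theorem.** Fix $s_0<1/2$. There are constants $c_0,c_1>0$, depending only on $s_0$, such that for $0<s\le s_0$:

(a) Every solution with $0\le\chi P\le c_0sV$ disperses, and

$$\int_0^\infty\sup_n|C_n|^6\,dt\le\frac{c_1P^3}{sV},\qquad \chi\int_0^\infty\sum_n|C_n|^6\,dt\le c_1P^2.\tag{3}$$

(b) For $\chi>0$,

$$c_0\,\frac{sV}{\chi}\le P_c\le c_1\,\frac{sV}{\chi}.\tag{4}$$

The next four sections prove (a), and hence the lower bound in (b). The upper bound is proved in the two sections after them. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend at most on $s_0$ and on the order of any derivative involved.

*Plane waves.* The linear dispersion relation is $\lambda(k)=2V-V\omega(k)$. Put

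$$C_n(t)=\sqrt P\,e^{iVt}\,\overline{u_n(\tau)},\qquad\tau=2sVt,\qquad\varepsilon=\frac{\chi P}{2sV}.$$

Writing $f(D)$ for the Fourier multiplier with symbol $f$, Eq. (2) becomes

$$i\partial_\tau u=h(D)u+\varepsilon|u|^2u,\qquad h=\frac{1-\omega}{2s},\qquad\|u\|_{\ell^2}=1.\tag{5}$$

We cut the Brillouin zone at the cusp $k=0$ and work on $0<k<2\pi$. There

$$h'=-\frac\omega2\cot\frac k2,\qquad h''=\omega\,\frac{1-2s\cos^2(k/2)}{4\sin^2(k/2)}.$$

With $\beta=1-2s\ge1-2s_0>0$, it follows that

$$h''\asymp\Big(\sin\frac k2\Big)^{-1-\beta},\qquad|h^{(m)}|\lesssim\Big(\sin\frac k2\Big)^{1-\beta-m}\quad(m\ge1).\tag{6}$$

Thus the group velocity increases from $-\infty$ to $+\infty$ across the cut zone. Since $h''$ and $\varepsilon$ have the same sign, the nonlinearity is defocusing for every carrier wave. No smooth periodic band has this property.

We assume $0<\varepsilon\le1$ below. The case $\varepsilon=0$ of Eq. (3) follows by continuity on bounded time intervals.

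*Wave packets.* The variable $\zeta=\log\tan(k/4)$ maps the cut zone onto $\mathbb R$, with $dk/d\zeta=2\sin(k/2)=2\operatorname{sech}\zeta$. Let $\eta=10^{-3}$. For $j\in\mathbb Z$ set

$$I_j(r)=\{k:|\zeta(k)/\eta-j|\le r\},\qquad d_j=e^{-\eta|j|}.$$

For fixed $r$, the length of $I_j(r)$ and the values of $\sin(k/2)$ on it are comparable to $d_j$.

Choose $\psi\ge0$, supported in $[-1,1]$, with smooth cube root and with integer translates that sum to one. Put $\psi_j(k)=\psi(\zeta(k)/\eta-j)$ and

$$w_j(\tau,x)=\frac1{2\pi}\int_0^{2\pi}\psi_j(k)\,\hat u(\tau,k)\,e^{ikx}\,dk\quad(x\in\mathbb R),\qquad W_j=\sum_{|a-j|\le20}w_a,$$

where $\hat u=\sum_nu_ne^{-ikn}$. Then $u_n=\sum_jw_j(n)$, and conservation of power gives

$$\|w_j\|_{L^2_x}\le1,\qquad\|w_j\|_{L^\infty_x}\lesssim d_j^{1/2}.\tag{7}$$

Fix $\tau_0<\infty$. Let $\|\cdot\|_p$ be the norm of $L^p([0,\tau_0]\times\mathbb R)$, and write $f^y(x)=f(x+y)$. Call two indices *separated* if they differ by at least 4. Let $Y$ and $Z$ be the smallest numbers such that, for all $j,l,y$,

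$$\varepsilon\|w_j\|_6^6\le Yd_j,\tag{8}$$

$$\|w_jw_l^y\|_2^2\le Z\min(d_j,d_l)^\beta\qquad(|j-l|\ge4),\tag{9}$$

$$\|\partial_x(w_j\overline{w_l^y})\|_2^2\le Zd_j^{2+\beta}\qquad(|j-l|\le40).\tag{10}$$

Both are finite, by Eq. (7) and Bernstein's inequality. Our aim is to bound them independently of $\tau_0$.

By Poisson summation, $i\partial_\tau w_j=h(D)w_j+\varepsilon N_j$, where

$$N_j=\sum_{a,b,c}\ \sum_{m=-1}^{1}\psi_j(D)\big(e^{2\pi imx}w_a\bar w_bw_c\big).$$

The terms with $m\ne0$ are the umklapp processes. We claim that in each nonzero term either the four indices $j,a,b,c$ split into two separated pairs, or $a,b,c$ all lie within 20 of $j$.

To see this, suppose that there is no such splitting. Two different pairings then supply two nonseparated pairs with a common member, say $e$. So three of the four wave numbers lie in $I_e(4)$. Modulo $2\pi$, the fourth is a combination $k'+k''-k'''$ of these three. This combination lies in $I_e(13)$, because $dk/d\zeta$ varies there by a factor of at most $e^{26\eta}<9/8$. Hence all four indices lie within 17 of each other, which proves the claim.

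When $a,b,c$ lie within 20 of $j$, only $m=0$ contributes, since $I_j(21)$ has length below $0.1$. Therefore

$$N_j=\psi_j(D)(|W_j|^2W_j)+F_j,\qquad|F_j|\lesssim|\check\psi_j|*\Big(\Theta\sum_{|a-j|\ge4}|w_a|\Big).\tag{11}$$

Here $\check\psi_j$ is the kernel of $\psi_j(D)$, which is uniformly bounded in $L^1$, and $\Theta=\sum_{|b-c|\ge4}|w_bw_c|$. Since $\sum_jd_j^{\beta/4}\lesssim1$, Eq. (9) gives $\|\Theta\|_2\lesssim Z^{1/2}$. For arbitrary translations we obtain

$$\|w_j^yF_j\|_1\lesssim Z,\qquad\|W_j^{y_1}W_j^{y_2}W_j^{y_3}N_e\|_1\lesssim d_j\,(Z+Y/\varepsilon)\quad(|e-j|\le20).\tag{12}$$

The first bound follows from the Cauchy–Schwarz inequality and Eq. (9). In the second, the first part of $N_e$ in Eq. (11) is controlled by Eq. (8). For $F_e$, we place $\Theta$ in $L^2$ and estimate the $L^2$ norm of $w_a$ times three translates of $W_j$. This norm is $\lesssim d_jZ^{1/2}d_a^{\beta/2}$ if $|a-j|\ge24$, by Eqs. (7) and (9). For the remaining $a$ it is $\lesssim d_j(Y/\varepsilon)^{1/2}$, by Eqs. (7) and (8). Summing over $a$ gives Eq. (12).

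*Local balance laws.* For a symbol $m(k_1,\dots,k_{2p})$, define the form with alternating conjugations

$$m[f_1,\dots,f_{2p}](x)=\int m\,\hat f_1(k_1)\overline{\hat f_2(k_2)}\cdots\overline{\hat f_{2p}(k_{2p})}\;e^{i(k_1-k_2+\dots-k_{2p})x}\,\frac{dk}{(2\pi)^{2p}}.$$

We write $m[f]$ when all the arguments equal $f$. Each argument will have its spectrum in some interval $I_j(r)$. We say that $m$ has *size* $S$ if, on slightly larger intervals, $|m|\lesssim S$ and each derivative costs at most a factor $d_j^{-1}$ for the corresponding variable.

After a smooth cutoff and Fourier inversion, such a form is an integral of products of translates of $f_1,\bar f_2,\dots$ against a kernel of $L^1$ norm $\lesssim S$. Hölder's inequality and Eqs. (7)–(12) therefore apply to it as to an ordinary product.

Fix $j$ and write $d=d_j$, $W=W_j$. Let

$$g=g_0(k_1,k_2)\psi_j(k_1)\psi_j(k_2),\qquad\gamma(k)=g(k,k),\qquad v=\frac{h(k_1)-h(k_2)}{k_1-k_2},$$

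where $g_0$ has size 1. The symbol $v$ is an average of $h'$ and has size $d^{-\beta}$. Since $g[W]=g_0[w_j]$, Eqs. (11) and (12) give

$$\partial_\tau g[W]+\partial_x(vg)[W]=-i\varepsilon\,q[W]+E_0,\qquad\|E_0\|_1\lesssim\varepsilon Z.$$

With $\xi=k_1-k_2+k_3-k_4$, the symmetrized quartic symbol is

$$q=\tfrac12\big[g(k_4+\xi,k_4)+g(k_2+\xi,k_2)-g(k_1,k_1-\xi)-g(k_3,k_3-\xi)\big].$$

We now remove the quartic term. For a function $f$, put $\Lambda_f=f(k_1)-f(k_2)+f(k_3)-f(k_4)$ and

$$A_f=\int_0^1\!\!\int_0^1f''\big(ab\,k_1+a(1-b)k_2+(1-a)(1-b)k_3+(1-a)b\,k_4\big)\,da\,db.$$

On the hyperplane $\xi=0$ one has

$$\Lambda_f=(k_1-k_2)(k_1-k_4)A_f,\qquad q=-\tfrac12\Lambda_\gamma.\tag{13}$$

By Eq. (6), $A_h\asymp d^{-1-\beta}$ on $I_j(100)^4$. Hence $\mu=A_\gamma/(2A_h)$ has size $d^{\beta-1}$, while $q+\mu\Lambda_h$ has size 1 and vanishes on $\xi=0$. It follows that

$$\nu=\frac{q+\mu\Lambda_h}{\xi}=\int_0^1\partial_1(q+\mu\Lambda_h)(k_1-a\xi,k_2,k_3,k_4)\,da$$

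has size $d^{-1}$ on $I_j(22)^4$. On the diagonal $k_1=\dots=k_4$ we have $\partial_1q=\gamma'/2$ and $\Lambda_h=0$, so that

$$\nu-h'\mu=\gamma'/2\qquad\text{on the diagonal.}\tag{14}$$

Define the corrected density and flux

$$M=g[W]+\varepsilon\mu[W],\qquad J=(vg)[W]+\varepsilon\nu[W].$$

In $\partial_\tau M+\partial_xJ$, the terms quartic in $W$ have the symbol $-i\varepsilon(q+\mu\Lambda_h-\xi\nu)=0$. What remains is $E_0$, together with $\varepsilon^2$ times forms with symbol $\mu$ in which one argument is an $N_e$ with $|e-j|\le20$. Equations (7) and (12) now give

$$\|M\|_{L^1_x}\lesssim1,\qquad\|\partial_\tau M+\partial_xJ\|_1\lesssim\varepsilon Z+\varepsilon^2d^\beta(Z+Y/\varepsilon)\lesssim\varepsilon(Y+Z).\tag{15}$$

*Dispersal of weak excitations.* Build a second pair $\tilde M,\tilde J$ from a symbol $\tilde g$ with index $l$. The interaction functional

$$\iint_{x>x'}M(x)\,\tilde M^y(x')\,dx\,dx'$$

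is $O(1)$ at all times. Differentiating it and using Eq. (15), we find

$$\int_0^{\tau_0}\!\!\int(J\tilde M^y-M\tilde J^y)\,dx\,d\tau=Q_4+\varepsilon Q_6+\varepsilon^2Q_8=O\big(1+\varepsilon(Y+Z)\big),\tag{16}$$

where $Q_p$ collects the terms of degree $p$. In particular, $Q_4$ is the space-time integral of the form with arguments $(W_j,W_j,W_l^y,W_l^y)$ and symbol

$$\big(v(k_1,k_2)-v(k_3,k_4)\big)\,G,\qquad G=g(k_1,k_2)\,\tilde g(k_3,k_4).$$

The higher terms are estimated in two cases.

If $|j-l|<44$, the symbols of $Q_6$ and $Q_8$ have sizes $d_j^{-1}$ and $d_j^{\beta-2}$. Equations (7) and (8) give $\varepsilon|Q_6|\lesssim Y$ and $\varepsilon^2|Q_8|\lesssim\varepsilon Y$.

If $|j-l|\ge44$, every packet in $W_j$ is separated from every packet in $W_l$. We apply Eq. (9) to two products $W_jW_l$ and Eq. (7) to the other factors. The two extra factors that accompany $\mu$ or $\nu$ compensate for its size, and $\min(d_j,d_l)^\beta$ compensates for that of $v$. Hence $|Q_6|+|Q_8|\lesssim Z$.

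In both cases,

$$|Q_4|\lesssim1+Y+\varepsilon Z.\tag{17}$$

These relations are bilinear in $g,\tilde g$, and their constants involve only finitely many derivatives of the symbols. They therefore extend to

$$G=G_0(k_1,\dots,k_4)\,\psi_j(k_1)\psi_j(k_2)\psi_l(k_3)\psi_l(k_4)$$

for any $G_0$ of size 1 on $I_j(3/2)^2\times I_l(3/2)^2$. Indeed, after a cutoff, the Fourier series of $G_0$ on this box is a sum of product symbols with rapidly decreasing coefficients.

For separated $j,l$, Eq. (6) gives $|v(k_1,k_2)-v(k_3,k_4)|\gtrsim\min(d_j,d_l)^{-\beta}$ on the box. We may thus choose

$$G_0=\frac{\min(d_j,d_l)^{-\beta}}{v(k_1,k_2)-v(k_3,k_4)},\qquad\text{for which}\quad Q_4=\frac{\|w_jw_l^y\|_2^2}{\min(d_j,d_l)^{\beta}}.$$

For $|j-l|\le40$, note that integration in $x$ imposes $\xi=0$. There Eq. (13) gives $v(k_1,k_2)-v(k_3,k_4)=(k_1-k_4)A_h$. We choose

$$G_0=d_j^{-2-\beta}\,\frac{k_2-k_3}{A_h},\qquad\text{for which}\quad Q_4=d_j^{-2-\beta}\|\partial_x(w_j\overline{w_l^y})\|_2^2.\tag{18}$$

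Inserting both choices in Eq. (17), we obtain

$$Z\lesssim1+Y+\varepsilon Z.\tag{19}$$

The sign of the nonlinearity enters in the bound for $Y$. Take Eq. (18) with $l=j$ and $y=0$, so that $Q_6$ is the integral of $m_6[W]$ for a symbol $m_6$ of size $d^{-1}$. For a product symbol $G$, Eq. (14) shows that the diagonal value of $m_6$ is

$$(\nu-h'\mu)\tilde\gamma-\gamma(\tilde\nu-h'\tilde\mu)=\tfrac12(\gamma'\tilde\gamma-\gamma\tilde\gamma')=\tfrac12(\partial_1+\partial_2-\partial_3-\partial_4)G.$$

By linearity the last expression also holds for our $G$. It equals

$$d^{-2-\beta}\,\frac{\psi_j^4}{h''}=\frac{\theta^6}{d},\qquad\theta=\psi_j^{2/3}\,(d^{1+\beta}h'')^{-1/6}.$$

Both $\theta$ and $\psi_j/\theta$ are smooth and have size 1. Taylor's formula then gives

$$m_6=d^{-1}\prod_{i=1}^6\theta(k_i)+\sum_{i=1}^5(k_i-k_{i+1})\,r_i,$$

with $r_i$ of size $d^{-2}$. The first term contributes $d^{-1}\|\theta(D)W\|_6^6\gtrsim d^{-1}\|w_j\|_6^6$ to $Q_6$. Each factor $k_i-k_{i+1}$ differentiates a product $W\overline{W^y}$. By Eqs. (7), (8) and (10), the other terms therefore contribute to $\varepsilon Q_6$ at most a constant times

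$$\varepsilon d^{-2}\sup_y\|\partial_x(W\overline{W^y})\|_2\,\|W\|_6^3\,\|W\|_\infty\lesssim(\varepsilon d^\beta YZ)^{1/2}.$$

Since $Q_4\ge0$, Eq. (16) implies

$$Y\lesssim1+\varepsilon^{1/2}(Y+Z).\tag{20}$$

As $Y$ and $Z$ are finite, Eqs. (19) and (20) give $Y+Z\lesssim1$ whenever $\varepsilon$ is below a constant that depends only on $s_0$. We can now let $\tau_0\to\infty$.

It remains to sum over the packets. Integrating the derivative of $|w_j|^3$ gives $\|w_j\|_{L_x^\infty}^3\lesssim\|\partial_x|w_j|^2\|_{L^2_x}$. Also $\sum_n|w_j(n)|^6\lesssim\int|w_j|^6dx$, because $w_j$ is reproduced by convolution with a fixed Schwartz function. Hence

$$\|u\|_{L^6_\tau\ell^\infty}\lesssim\sum_jd_j^{(2+\beta)/6}\lesssim1,\qquad\varepsilon^{1/6}\|u\|_{L^6_\tau\ell^6}\lesssim\sum_jd_j^{1/6}\lesssim1.$$

In the original variables this is Eq. (3). The function $\sup_n|C_n(t)|$ is Lipschitz and lies in $L^6$, so it tends to zero. Part (a) is proved.

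*Nonlinear modes.* Part (a) fails for $s>1/2$, and also for $\chi<0$. A smooth pulse of power $P$ and width $w$ has kinetic energy $O(VPw^{-2s})$ and $\sum|C_n|^4\asymp P^2/w$. If $s>1/2$ and $\chi>0$, then $H<0$ for large $w$. Conservation of $H$ forces $\sup_n|C_n|^2\ge2|H|/(\chi P)$ at all times, so $P_c=0$. If $\chi<0$, the same argument applies for any $s\in(0,1]$ to a staggered pulse and the conserved quantity $4^sVP-H$, whose kinetic part is $O(VPw^{-2})$.

We return to $s<1/2$ and $\chi>0$. A stationary mode $e^{i\lambda t}\phi_n$ above the band, and in particular a ground state, satisfies

$$\phi=\chi\,\big(\lambda-2V+V(-\Delta)^s\big)^{-1}|\phi|^2\phi,\qquad\lambda\ge2V.$$

The kernel of this inverse is bounded by the mean of $1/(V\omega)$, and $\sum|\phi_n|^3\le P\sup|\phi_n|$. Therefore

$$\chi P\ge V\,\frac{\Gamma(1-s)^2}{\Gamma(1-2s)},\tag{21}$$

and the right side tends to $V$ as $s\to0$. A mode with $\chi P=O(sV)$ must thus lie inside the band.

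We construct one from two humps whose radiation cancels. This is the Fabry–Perot mechanism for bound states in the continuum [12], combined with a continuation of anticontinuous type [13]. Embedded solitons of other lattice models were studied in [14,15].

Let $N$ be a large integer and let $\pi/(4N)\le\kappa\le3\pi/(4N)$. Put

$$z=|2\sin(k/2)|,\qquad z_0=2\sin(\kappa/2),\qquad L=\log(1/z_0)\asymp\log N.$$

Take $s$ so small that $2sL\le1/2$ for all these $\kappa$. Then $\Omega=h(\kappa)$ lies in $[L/2,L]$, and $A=2\Omega z_0^{-2s}\le4L$. Any real solution $\phi\in\ell^2$ of

$$(\Omega-h(D))\phi=\Omega\phi^3\tag{22}$$

gives the solution $C_n=(2sV\Omega/\chi)^{1/2}e^{i\lambda(\kappa)t}\phi_n$ of Eq. (2).

We first separate the pole of the resolvent. With $X=z^2/z_0^2$,

$$\frac{\Omega}{\Omega-h}=1+R(k)+\frac{Az_0^2}{z^2-z_0^2},\qquad R=A\Big[\frac{s}{X^s-1}-\frac1{X-1}\Big]-1.\tag{23}$$

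The bracket is regular at $X=1$. For $X=e^{2x}$, its $x$-derivative is $\frac12(\sinh^{-2}x-s^2\sinh^{-2}sx)<0$, so it decreases from $1-s$ to $0$. Thus $R$ is monotone on $[0,\pi]$ and $|R|\lesssim L$.

The part of $R$ supported in $z<z_0^{1/4}$ has $L^1$ norm $O(Lz_0^{1/4})$ and total variation $O(L)$. On $z\ge z_0^{1/4}$ we have $|h|\lesssim|\log z|$ and $h\le\Omega/2$, so

$$|R|=\Big|\frac h{\Omega-h}-\frac A{X-1}\Big|\lesssim\frac{|\log z|}{L}+Lz_0^{3/2}.$$

This second part has $L^1$ norm $O(1/L)$ and variation $O(1)$. A Fourier coefficient is bounded both by the $L^1$ norm and by the variation divided by $|n|$. Taking a weighted geometric mean of these bounds for each part, we find

$$|R_n|\lesssim L^{-1/4}(1+|n|)^{-3/4}.\tag{24}$$

To invert the pole term on even sequences, define

$$(\mathcal Sf)_n=-\sum_{m>|n|}\frac{\sin\kappa(m-|n|)}{\sin\kappa}\,f_m.$$

Direct substitution gives

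$$(-\Delta-z_0^2)\,\mathcal Sf=f-\delta_0\sum_{m\in\mathbb Z}f_m\cos\kappa m.\tag{25}$$

Let $\rho_n=(1+\big||n|-N\big|)^{-3/4}$, and suppose that $|f|\le\rho^3$. Equation (24) gives $|R(D)f|\lesssim L^{-1/4}\rho$. The sum $\sum_{m>|n|}\rho_m^3$ is $O(\rho_n)$ for $|n|\ge N$, and is $O(1)=O(N^{3/4}\rho_n)$ otherwise. Hence $|Az_0^2\,\mathcal Sf|\lesssim LN^{-1/4}\rho$.

Now consider the equation

$$\phi-\phi^3=\big(R(D)+Az_0^2\,\mathcal S\big)\phi^3\tag{26}$$

in the space of even real sequences with norm $\sup_n|\phi_n|/\rho_n$. On bounded sets, the right side and its Lipschitz constant are $O((\log N)^{-1/4})$. The left side vanishes at $\phi^0=\delta_N+\delta_{-N}$, where its derivative is diagonal with entries $1$ and $-2$. For large $N$, the contraction principle gives a unique solution in a closed ball of radius $O((\log N)^{-1/4})$ around $\phi^0$.

This solution is pointwise continuous in $\kappa$. Indeed, by dominated convergence, any pointwise limit of solutions solves the limiting equation and lies in the same ball. Consequently

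$$\sum_n\phi_n^3\cos\kappa n=2\cos\kappa N+O\big((\log N)^{-1/4}\big)$$

is continuous in $\kappa$. It has opposite signs at the two ends of our interval, so it vanishes at some $\kappa$. At that value, Eqs. (23), (25) and (26) give $\hat\phi=\Omega\,\widehat{\phi^3}/(\Omega-h)$ almost everywhere, which is Eq. (22).

Since $\sum\rho_n^2\lesssim1$, this mode has $\chi P=2sV\Omega\sum\phi_n^2\lesssim sV\log N$. All constants in the construction are absolute, so $N$ can be fixed once and for all. This proves the upper bound in Eq. (4) for $s$ below an absolute constant $s_1>0$.

*Selftrapping.* Take $C_n(0)=\delta_{n,0}$ and, following [6], consider

$$\langle P_0\rangle_T=\frac1T\int_0^T|C_0(t)|^2dt.$$

For $s\le s_0$, Eq. (3) and Hölder's inequality give

$$\langle P_0\rangle_T\le\Big(\frac{c_1}{sVT}\Big)^{1/3}\qquad\text{for }0\le\chi\le c_0sV.\tag{27}$$

The long-time trapped fraction is therefore zero throughout this interval.

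To describe shorter times, let $a_s=\Gamma(1+2s)/\Gamma(1+s)^2$ be the mean of $\omega$, and let $\sigma_s^2=a_{2s}-a_s^2$ be its variance. Since $|\omega-1|\lesssim s|\log z|$, both $a_s-1$ and $\sigma_s$ are $O(s)$. At $\chi=0$, $|C_0|^2$ is the mean of $\cos[Vt(\omega(k)-\omega(k'))]$ over $k$ and $k'$, so it is at least $1-(\sigma_sVt)^2$. On the infinite chain, the linear trapping reported in [6] is thus a transient on the time scale $1/(sV)$. The computations there used $VT=60$ with $s$ as small as $0.01$.

For trapping at large $\chi$ we use the energy argument of Shi and Wong [3], adding the symmetry $C_n=C_{-n}$. The operator $U=a_s-(-\Delta)^s$ has zero diagonal and satisfies $U\le a_s$ and $\|U\delta_0\|=\sigma_s$. Write $C=C_0\delta_0+C'$ and $r=1-|C_0|^2$. By symmetry, $\sum|C_n|^4\le(1-r)^2+r^2/2$. Conservation of $H$ then yields

$$\chi\,r\Big(1-\frac{3r}4\Big)\le2V\sigma_s\sqrt{r(1-r)}+V\langle C',UC'\rangle.\tag{28}$$

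The last term is at most $Va_sr$. Since $r(t)$ is continuous and starts at zero, it cannot cross a value that violates this inequality. Hence $\inf_t|C_0|^2>0$ whenever

$$\chi>\chi_+(s)=V\inf_{0<r<1}\frac{a_s+2\sigma_s\sqrt{(1-r)/r}}{1-3r/4}.\tag{29}$$

This holds for all $0<s\le1$. The choice $r=s^{2/3}$ gives $\chi_+\le V(1+O(s^{2/3}))$ for small $s$. At $s=1$, the choice $r=1/2$ gives $\chi_+<7.73V$.

By scaling, a single-site excitation of power $P>\chi_+/\chi$ does not disperse. As $\chi_+/V$ is bounded, this gives the upper bound in Eq. (4) for $s\ge s_1$ and completes the proof of the theorem.

Over a finite time $T$, much less nonlinearity suffices. Duhamel's formula and $\sum|C_n|^3\le1$ give $|\widehat{C'}(k,t)|\le B=2+\chi T$ for $t\le T$. The symbol of $U$ is at most $a_s-1+2s\log(1/z)$. Splitting the Fourier integral at $z=B^{-2}$, we obtain $\langle C',UC'\rangle\lesssim s\log B$.

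If $r$ reaches $1/2$ by time $T$, Eq. (28) therefore gives $\chi\lesssim sV\log(2+\chi T)$. This implies $\chi\lesssim sV\log(2+sVT)$, because $\log(2+\chi T)\le\log(\chi/sV)+\log(2+sVT)$ when $\chi\ge sV$. Combining this with Eq. (27), for $s\le s_0$ and $sVT>8c_1$, every $\chi\ge0$ at which $\langle P_0\rangle_T=1/2$ satisfies

$$c_0\,sV\le\chi\le c_2\,sV\log(2+sVT),\tag{30}$$

with an absolute constant $c_2$. This quantifies the shift of the selftrapping curves seen in [6].

Finally, the trapped power cannot be arbitrarily small. Define

$$P_{\rm tr}=\lim_{m\to\infty}\ \limsup_{t\to\infty}\sum_{|n|\le m}|C_n(t)|^2.$$

We claim that, for $s\le s_0$, $\chi>0$ and any initial state in $\ell^2$,

$$\limsup_{T\to\infty}\langle P_0\rangle_T>0\quad\Longrightarrow\quad P_{\rm tr}>c_0\,sV/\chi.\tag{31}$$

Let $\delta>0$ be the upper limit on the left. For each $T'$, there are times $t_i\to\infty$ such that the mean of $|C_0|^2$ over $[t_i,t_i+T']$ is at least $\delta/2$. By the Arzelà–Ascoli theorem, a subsequence of $C_n(t_i+\cdot)$ converges locally uniformly for every $n$. The limit has power at most $P_{\rm tr}$, and it solves Eq. (2) because the coupling is summable. If $\chi P_{\rm tr}\le c_0sV$, Eq. (3) applies to the limit and gives $\delta/2\le P_{\rm tr}\,(c_1/(sVT'))^{1/3}$. This is false for large $T'$, which proves Eq. (31).

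## Conclusions

For $s<1/2$ and $\chi>0$, the cubic fractional dnls equation has a strictly positive threshold below which every square-summable excitation disperses. This threshold is of order $sV/\chi$ as $s\to0$, and it is zero for $s>1/2$ or $\chi<0$. The fractional analogue of Weinstein's conjecture thus holds at small power. For small $s$ it fails well below the ground-state threshold, which by Eq. (21) remains at least of order $V/\chi$.

For a single-site excitation, we have proved that there is a dispersing phase and a selftrapped phase, and that the trapped power in the latter obeys the lower bound (31). We have also located the finite-time transition to within a logarithmic factor.

Our argument does not cover $s=1/2$, where $h''$ vanishes at the cusp, and it does not give optimal values of $c_0$ and $c_1$. The infinite-time threshold for the single-site initial state is only bracketed between $c_0sV$ and $\chi_+(s)$, and its order as $s\to0$ remains open.
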